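\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{Regge symmetries and Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Six tempered representations of $\PGL_2$, or of its inner form, over a local
field have a $6j$-symbol, and their Langlands parameters combine into one
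parameter with values in $\Spin(12)$. We prove that the square of the symbol
depends only on the conjugacy class of this parameter. This holds over $\IR$,
$\IC$ and all $p$-adic fields with $p$ odd, and for $p=2$ outside one explicit
family. The case of principal series is due to Venkatesh and Wang. The main
step, valid over every local field of characteristic zero, is a Regge symmetry
for dihedral representations, including supercuspidal ones.
\end{abstract}
\maketitle

\section{Introduction}

The $6j$-symbol of $\SU(2)$ is a function of six irreducible representations,
placed on the edges of a tetrahedron. Regge \cite{Re} found that it has more
symmetries than the tetrahedron does. If $n_1,\dots,n_4$ are the dimensions of
the representations around a quadrilateral, his transformation keeps the other
two representations and is given, up to sign, by
\begin{equation}\label{eq:ok}
n_i\longmapsto n_i-\tfrac12(n_1+n_2+n_3+n_4).
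\end{equation}
Boalch \cite{B} identified this with Okamoto's symmetry of the sixth
Painlev\'e equation. He also explained it, by realising the multiplicity spaces
of $\SU(2)$ as weight spaces of $\SU(3)$.

Recently Venkatesh and Wang \cite{VW} defined the symbol for representations of
any form of $\PGL_2$ over any local field $F$. In this generality it is the
kernel of the local transforms in certain spectral reciprocity formulae for
automorphic forms. They proved that when all six representations are principal
series it has the symmetry of the Weyl group $W(D_6)$, of order $23040$. (The
same group acts on hyperbolic tetrahedra \cite{DL}. For related archimedean
formulae see \cite{Gr,AS}.) They also computed the unramified symbol from the
action of $\Spin_{12}$ on a cone of spinors, and interpreted this in terms of
relative Langlands duality.

This points to a general law. The six Langlands parameters combine to give
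$$\sigma:L_F\longrightarrow \SU(2)^6=\Spin(4)^3\longrightarrow\Spin(12),$$
where opposite edges share a factor $\Spin(4)$. For principal series $\sigma$
lands in a torus, and conjugacy of parameters is the action of $W(D_6)$. Our
purpose is to prove the law for arbitrary tempered representations:
\begin{quote}
\emph{The square of the $6j$-symbol depends only on the conjugacy class of
$\sigma$ in $\Spin(12)$.}
\end{quote}
We obtain this in full for $F=\IR,\IC$ and for all $p$-adic fields with $p$
odd. For $p=2$ we obtain it except for one family of identities, in which every
edge carries a quadratic twist of the representation on the opposite edge. The
precise statement is Theorem \ref{thm:spin}.

The resulting identities can change the group. For example they equate symbols
of supercuspidal representations of $\PGL_2(F)$ with symbols of
finite-dimensional representations of its compact inner form.

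No formula for the symbol is used. Instead we follow Boalch's idea of passing
to rank three, with the theta correspondence between $\U(2)$ and $\U(3)$ in
place of Howe duality for polynomials. For this to work one has to add together
all the inner forms and all the members of the $L$-packets. The result is a
Regge symmetry for each quadratic algebra over $F$ (Theorem \ref{thm:regge}).
We then show that these symmetries account for conjugacy in $\Spin(12)$. One
configuration could escape them, and a Hilbert symbol rules it out unless
$p=2$.

The article is arranged as follows. Section 2 defines the symbol and expresses
it in terms of two spectral decompositions of one Hilbert space. Section 3
states the two theorems and deduces the $\Spin(12)$ law from the Regge
symmetry. Section 4 proves the Regge symmetry.

\section{Background}

Let $F$ be a local field of characteristic zero. Let $L_F$ be its Weil group,
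multiplied by $\SU(2)$ if $F$ is $p$-adic. All characters are unitary, and
characters of $L_F$ are identified with those of $F^\times$. A \emph{label} is
a two-dimensional unitary representation $\phi$ of $L_F$.

Let $B$ be a quaternion algebra over $F$, split or not. Put
$G=B^\times/F^\times$, with its standard maximal compact subgroup $K$ and
Harish-Chandra function $\Xi$. The Langlands and Jacquet--Langlands
correspondences attach to $\phi$ an irreducible tempered representation
$\pi_\phi$ of $B^\times$ with central character $\det\phi$, except that
$\pi_\phi=0$ if $B$ is a division algebra and $\phi$ is reducible. We choose
Haar measures so that the Jacquet--Langlands correspondence preserves formal
degrees. A single measure $d\phi$ on the labels of given determinant then gives
the Plancherel measure for each $B$. It has full support and is preserved by
twisting.

Vectors are $K$-finite unless otherwise stated. Recall that
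$\Xi\in L^{2+\epsilon}(G)$, and that in any tempered unitary representation
\begin{equation}\label{eq:chh}
|\ip{gv}{v'}|\le C\,\|v\|\,\|v'\|\,\Xi(g),
\end{equation}
where $C$ depends only on the $K$-types of $v$ and $v'$ \cite{CHH}.

A \emph{labelling} consists of six labels $\phi_1,\dots,\phi_4,e,f$ with
$$\textstyle\prod_i\det\phi_i=1,\qquad \det e=\det\phi_1\det\phi_2,\qquad
\det f=\det\phi_2\det\phi_3.$$
Write $\pi_i=\pi_{\phi_i}$ and place the four representations of $G$
\begin{equation}\label{eq:vert}
\pi_1\otimes\pi_2\otimes\bar\pi_e,\quad
\pi_3\otimes\pi_4\otimes\pi_e,\quad
\bar\pi_2\otimes\bar\pi_3\otimes\pi_f,\quad
\bar\pi_1\otimes\bar\pi_4\otimes\bar\pi_f
\end{equation}
at the vertices of a tetrahedron. (It is dual to the one in \cite{B}.) Each
label occurs at two vertices, in mutually dual representations, and so belongs
to an edge.

Each space in \eqref{eq:vert} has at most one invariant functional up to scale
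\cite{Pr,Lo}. The positive form $\int_G\ip{gv}{v'}dg$ on it is therefore
$\Lambda(v)\overline{\Lambda(v')}$, for an invariant functional $\Lambda$ which
is unique up to a phase. Call these four functionals
$\Lambda_{12},\Lambda_{34},\Lambda_{23},\Lambda_{14}$. If one of the three
factors is a principal series then $\Lambda$ is a Rankin--Selberg integral and
is nonzero \cite[Lemma 3.4.2]{MV}.

Given vectors $v_{xy},v_{yx}$ at the two ends of each edge $xy$, put
$$J=\int_{G\backslash G^4}\ \prod_{\text{edges }xy}(g_xv_{xy},\,g_yv_{yx})\,dg,$$
where $(\ ,\ )$ is the duality pairing. This converges absolutely. Indeed each
edge lies on two of the three quadrilaterals, so \eqref{eq:chh} and H\"older's
inequality bound $J$ by a multiple of $\|\Xi^{3/2}*\Xi^{3/2}\|_2^2$. This is
finite, since $\Xi^{3/2}\in L^2$ and convolution by $\Xi^{3/2}$ has norm
$\int\Xi^{5/2}$ on $L^2$.

The functional $J$ is invariant at each vertex. So if the four $\Lambda$'s are
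nonzero then
$$J=t_B\cdot\Lambda_{12}\otimes\Lambda_{34}\otimes\Lambda_{23}\otimes\Lambda_{14}$$
for a number $t_B$. Otherwise put $t_B=0$. This is the $6j$-symbol, or
tetrahedral symbol (cf.\ \cite{VW}; we allow central characters). Its phase
depends on the choice of the $\Lambda$'s, so we study
$$\cS(\phi_1,\phi_2,\phi_3,\phi_4;e,f)=\sum_B|t_B|^2 .$$
At most one $B$ contributes, by the dichotomy for trilinear forms
\cite{Pr,Lo}. Three properties follow from the definition.
\begin{enumerate}
\item[(S1)] $\cS$ is invariant under the symmetries of the tetrahedron, a label
being dualised when its edge is reversed.
\item[(S2)] $\cS$ is unchanged if the $\phi_i$ are twisted by characters
$\zeta_i$ with $\prod\zeta_i=1$, while $e$ is twisted by $\zeta_1\zeta_2$ and
$f$ by $\zeta_2\zeta_3$. Indeed none of the integrands changes.
\item[(S3)] $\cS$ is continuous in the labelling. Indeed irreducible labels
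deform only by twisting, so the condition $\Lambda\ne0$ is locally constant.
The integrals are continuous by \eqref{eq:chh} and dominated convergence.
\end{enumerate}

We also need the description of the symbol as a change of coupling. Let $H_B$
be the Hilbert space obtained from $\pi_1\otimes\pi_2\otimes\pi_3\otimes\pi_4$
and the form $\int_G\ip{gv}{v'}dg$, and let $[v]$ denote the class of $v$.
Since $\Xi^3$ is integrable, \eqref{eq:chh} shows that
$u\mapsto[u\otimes v_3\otimes v_4]$ extends to a bounded map on each
$K$-isotypic subspace of the Hilbert tensor product $\pi_1\otimes\pi_2$. For
$u$ in this product and a Borel set $A$ of labels, let $u_A$ be the component
of $u$ with spectrum in $A$.

\begin{lem}\label{lem:hs}
The formula
\begin{equation}\label{eq:pvm}
\sP_{12}(A)[u\otimes v_3\otimes v_4]=[u_A\otimes v_3\otimes v_4]
\end{equation}
defines a projection-valued measure on $H_B$. If $\sP_{23}$ is defined likewise
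from $\pi_2\otimes\pi_3$, then the Hilbert--Schmidt norm satisfies
$$\|\sP_{23}(A')\,\sP_{12}(A)\|_{HS}^2=\int_A\int_{A'}|t_B|^2\,df\,de.$$
\end{lem}

\begin{proof}
Choose the phases of the $\Lambda$'s measurably, and define
$C_e:\pi_1\otimes\pi_2\to\pi_e$ by $\ip{C_eu}{w}=\Lambda_{12}(u\otimes\bar w)$.
A product of two tempered matrix coefficients is a Harish-Chandra Schwartz
function. The Plancherel formula therefore gives
$\ip{gu}{u'}=\int\ip{gC_eu}{C_eu'}de$, and hence
$$\ip{[v]}{[v']}=\int\ell_e(v)\overline{\ell_e(v')}\,de,\qquad
\ell_e(u\otimes v_3\otimes v_4)=\Lambda_{34}(v_3\otimes v_4\otimes C_eu).$$
So $\ell$ embeds $H_B$ in $L^2(\Sigma)$, where $\Sigma$ is the set of $e$ for
which $\Lambda_{12}$ and $\Lambda_{34}$ are nonzero. Replacing $u$ by $u_A$
multiplies $\ell$ by the indicator function of $A$. The image is thus stable
under these multiplications, and the functions $\ell(v)$ have no common zero on
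$\Sigma$. Hence $H_B\cong L^2(\Sigma)$, and $\sP_{12}$ acts by indicator
functions. In the same way the conjugates of $\Lambda_{23},\Lambda_{14}$ give
$\ell':H_B\cong L^2(\Sigma')$. It remains to show that $\ell'\circ\ell^{-1}$
has integral kernel $t_B$.

Discard the null set of labels $\chi\oplus\chi$, and work in a small open
subset of $\Sigma$, where all the $\pi_e$ are realised on one space. Take a
smooth function $z$ with compact support there, and vectors $w,w'$. The wave
packet
$$h(x)=\int z(e)\,\overline{\ip{\pi_e(x)w}{w'}}\,de$$
is a Schwartz function, and $\pi_e(h)=z(e)\ip{\,\cdot\,}{w}w'$. If $h_{12}$
denotes its action on the first two factors of $v=\bigotimes v_i$, then
\begin{equation}\label{eq:packet}
\ell_e(h_{12}v)=z(e)\,\Lambda_{12}(v_1\otimes v_2\otimes\bar w)\,
\Lambda_{34}(v_3\otimes v_4\otimes w').
\end{equation}
Take a similar packet $h'$ for $\Sigma'$. Then $\ip{[h_{12}v]}{[h'_{23}v']}$
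equals
$$\int_{G^3}h(x)\overline{h'(y)}\,\ip{gxv_1}{v_1'}\ip{gxv_2}{yv_2'}
\ip{gv_3}{yv_3'}\ip{gv_4}{v_4'}\,dx\,dy\,dg.$$
(This is clear for compactly supported functions with the same $K$-types, and
both sides are continuous in the Schwartz topology.) Substitute the definitions
of $h,h'$ and exchange the integrals, as the estimate for $J$ permits. The
integral over $G^3$ becomes $J$, with $gx,g,y,1$ at the four vertices. Thus
$$\ip{[h_{12}v]}{[h'_{23}v']}=\iint t_B\;\ell_e(h_{12}v)\,
\overline{\ell'_f(h'_{23}v')}\,de\,df.$$
Locally $t_B$ is bounded and the functions \eqref{eq:packet} are dense in
$L^2$. So $t_B$ is the kernel.
\end{proof}

\section{Regge and Langlands}

Let $E$ be a quadratic \'etale algebra over $F$, with conjugation $c$ and
quadratic character $\eta$. A character $\chi$ of $E^\times$ gives a
\emph{dihedral} label $\phi(\chi)=\Ind\chi$. (For $E=F\times F$ this is the sum
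of the two components of $\chi$.) It has determinant
$\eta\,\chi|_{F^\times}$, and $\phi(\chi)\otimes\eta\cong\phi(\chi)$.

Suppose that a labelling has $\phi_i=\phi(\chi_i)$ for $i=1,\dots,4$. Then
$\prod\chi_i$ is trivial on $F^\times$, so by Hilbert's Theorem 90 there is a
character $\lambda$ of $E^\times$ with
$$\lambda^c/\lambda=\chi_1\chi_2\chi_3\chi_4 .$$

\begin{thm}[Regge symmetry]\label{thm:regge}
Let $F$ be any local field of characteristic zero. For all $e$ and $f$, the
number $\cS(\phi(\chi_1),\dots,\phi(\chi_4);e,f)$ is unchanged by
$$(\chi_1,\chi_2,\chi_3,\chi_4)\longmapsto
(\chi_1\lambda,\ \chi_2/\lambda^c,\ \chi_3\lambda,\ \chi_4/\lambda^c).$$
\end{thm}

The proof is in Section 4. As an example take $E=\IC$, $F=\IR$ and
$\chi=(z/|z|)^n$. The label $\phi(\chi)$ corresponds to the representation of
$\SU(2)$ of dimension $|n|$, and to the (limit of) discrete series of
$\GL_2(\IR)$ of weight $|n|+1$. The transformation is exactly \eqref{eq:ok}.
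Together with sign changes and tetrahedral symmetries it generates $W(D_6)$, so
we obtain:

\begin{cor}
For $F=\IR$, regard $\cS$ as a function of six integers having odd sum at each
vertex. It is invariant under the whole of $W(D_6)$.
\end{cor}

Where the triangle inequalities hold this function is the square of Wigner's
symbol, if the compact group has volume one. So Regge's symmetries extend to
all $23040$ once the discrete series is admitted.

Now let $F$ be general and suppose that all six determinants are trivial, so
that the labels are homomorphisms $L_F\to\SU(2)$. The three pairs of opposite
edges give real four-dimensional representations
$$X_1=\phi_1\otimes\phi_3,\qquad X_2=\phi_2\otimes\phi_4,\qquad X_3=e\otimes f$$
with lifts to $\Spin(4)$, and hence the \emph{parameter}
$\sigma:L_F\to\Spin(12)$. One half-spin representation restricts to the sum of
the four triple tensor products at the vertices. Below, ``quadratic'' includes
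the trivial character.

\begin{thm}\label{thm:spin}
Suppose that two labellings with trivial determinants have parameters which are
conjugate in $\Spin(12)$.
\begin{enumerate}
\item If $F$ is archimedean or of odd residue characteristic, then they have
the same value of $\cS$.
\item If $F$ has residue characteristic $2$ the same is true, except possibly
when, in both labellings, every label is a quadratic twist of the opposite one.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\sigma$. A \emph{splitting} is an orthogonal decomposition
$\IR^{12}=X_1\oplus X_2\oplus X_3$ into $\sigma$-stable subspaces of dimension
four, such that the action on each $X_k$ lifts to $\Spin(X_k)$. If two of the
three actions lift then so does the third, and the lifts can be chosen with
product $\sigma$.

Moving a splitting $X$ to the standard one by an element of $\Spin(12)$
produces a labelling. Changing the lifts twists it by quadratic characters
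around the quadrilaterals, which is a case of (S2). Changing the element acts
through the component group of the stabiliser of the unordered standard
splitting. This group permutes the six factors $\SU(2)$ and preserves the
half-spin representations, so it acts by tetrahedral symmetries. Hence $\cS(X)$
is well defined. We must compare $\cS(X)$ and $\cS(X')$ for two splittings of
$\sigma$.

\smallskip
\emph{Step 1: if $X_k\cong X'_k$ for all $k$, then $\cS(X)=\cS(X')$.}
Some element $z$ of the centraliser of $L_F$ in $\mathrm O(12)$ carries $X$ to
$X'$. This centraliser is a product of compact orthogonal, unitary and
symplectic groups, one for each isotypic component. After composing $z$ with
$-1$ on suitable irreducible subspaces of the $X_k$, we may assume that it lies
in the identity component. A lift of $z$ to $\Spin(12)$ then commutes with
$\sigma$, because the commutators are signs which depend continuously on $z$.
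So $X$ and $X'$ give the same labelling.

\smallskip
By matching irreducible constituents and using Step 1, we may from now on
assume that the two splittings have a common refinement:
$$X_i=\bigoplus_jY_{ij},\qquad X'_j=\bigoplus_iY_{ij}.$$
Put $n_{ij}=\dim Y_{ij}$ and $y_{ij}=\det Y_{ij}$. Along each row and column
the $n_{ij}$ have sum $4$ and the quadratic characters $y_{ij}$ have product
$1$. If $n_{ij}\ge3$ then $X_i\cong X'_j$, since the complement of $Y_{ij}$ in
either space is zero or is the character $y_{ij}$.

\smallskip
\emph{Step 2: if $X_i\cong X'_j$ for some $i,j$, then $\cS(X)=\cS(X')$.}
We may arrange that $X_3=X'_3=Y_{33}$ and that $X$ is standard. If
$n_{11}\ne2$ then Step 1 applies, after renumbering. Otherwise
$Y_{11},Y_{12},Y_{21},Y_{22}$ are four planes with a common determinant $\eta$.
Let $E$ be the corresponding quadratic algebra.

The planes determine a maximal torus $T\subset\Spin(8)$. We may assume that its
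preimage in $\SU(2)^4$ is the diagonal torus, with coordinates $x_1,\dots,x_4$,
and that $Y_{12}$ and $Y_{21}$ have weights $x_1x_3$ and $x_2x_4$. The kernel
of $\eta$ rotates each plane, so it maps into $T$. Any other element of $L_F$
reflects all four planes, so it acts on $T$ by inversion. Hence
$\phi_i=\phi(\chi_i)$, where $\chi_i$ is given by $x_i$ on $\ker\eta$. (If
$\eta=1$, take $\chi_i=(x_i,x_i^{-1})$.)

Let $r\in\Spin(8)$ represent the Weyl reflection which fixes all the $x_i/x_j$
and sends $x_1x_3$ to $(x_2x_4)^{-1}$. It exchanges $Y_{12}$ with $Y_{21}$ and
so carries $X'$ to $X$. The labelling of $X'$ is thus a lift of
$r\sigma r^{-1}$, which we may choose with the same $e$ and $f$. Its other
labels are $\phi(\chi_i')$, where
$$\chi'_i/\chi'_j=\chi_i/\chi_j,\qquad \chi'_1\chi'_3=(\chi_2\chi_4)^{-1}.$$
So $\chi'_i=\chi_i\lambda$ for a character $\lambda$ with
$\lambda^{-2}=\prod\chi_i$. All the determinants are trivial, so $\lambda$ is
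trivial on $F^\times$ and $\lambda^c=\lambda^{-1}$. This is the transformation
of Theorem \ref{thm:regge}, and Step 2 follows.

\smallskip
\emph{Step 3: the general case.}
We may now assume that no $X_i$ is isomorphic to any $X'_j$, so that all
$n_{ij}\le2$. Suppose that some row is $(2,2,0)$, say
$X_1=Y_{11}\oplus Y_{12}$. Then $X_1$ is orthogonal to $X'_3$. These two spaces
and the complement of their sum form a splitting $X''$, and Step 2 gives
$\cS(X)=\cS(X'')=\cS(X')$. Columns are treated in the same way.

After renumbering, the only case left is
\begin{equation}\label{eq:hex}
(n_{ij})=\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.
\end{equation}
Here every $X_i$ and every $X'_j$ contains a quadratic character. So in both
labellings opposite labels are quadratic twists of each other, which proves
(2).

For (1) we show that \eqref{eq:hex} cannot occur. For $\{i,j,k\}=\{1,2,3\}$ we
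have $y_{ii}=y_{ij}y_{ik}=y_{ji}y_{ki}$. Hence $\delta=y_{ij}y_{ji}$ is
independent of $i\ne j$, and $y_{11}y_{22}y_{33}=\delta$. If $\delta=1$ then
$y_{ji}=y_{ij}$. If $\delta=y_{ii}$ then $y_{ji}=y_{ik}$ and $y_{ki}=y_{ij}$.
Either would give $X_i\cong X'_i$. So $\delta\neq1$, and the three characters
$\delta y_{ii}$ are nontrivial. Their product is $1$, so they generate a group
of order four.

The obstruction to lifting $X_i$ or $X'_i$ to $\Spin(4)$ is its second
Stiefel--Whitney class, and both classes vanish. The two spaces share the
summand $Y_{ii}$. The Whitney sum formula therefore gives an equality of cup
products, that is, of Hilbert symbols:
$$(y_{ij},y_{ik})=(y_{ji},y_{ki})=(\delta y_{ij},\delta y_{ik})
=(\delta,\delta y_{ii})\,(y_{ij},y_{ik}).$$
Thus the nontrivial element $\delta$ is orthogonal to a group of order four.
The Hilbert symbol is nondegenerate, so $F^\times/F^{\times2}$ has order at
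least eight. This happens only in residue characteristic $2$.
\end{proof}

\begin{rmk}
Step 2 holds for every $F$. So, with no exception, the function
$(e,f)\mapsto\cS$ depends only on the parameter $L_F\to\Spin(8)$ defined by
$\phi_1,\dots,\phi_4$. This is the counterpart of the $W(D_4)$ symmetry of
Painlev\'e VI. For $p=2$ the only identities which we have not proved are those
between splittings in the relative position \eqref{eq:hex}.
\end{rmk}

\section{Regge symmetry from three dimensions}

We now prove Theorem \ref{thm:regge}. As in \cite{B} the argument has two
parts:
\begin{itemize}
\item realise $\bigoplus_BH_B$, with its two couplings, in weight spaces of
unitary groups in three variables;
\item apply an evident symmetry of those weight spaces.
\end{itemize}
We first take $E$ to be a field, and treat $E=F\times F$ at the end.

Let $E^1$ be the group of elements of norm one. We identify its characters with
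those of $E^\times/F^\times$ by means of $x\mapsto x/x^c$. An $L$-parameter for
a unitary group $\U(V)$ is viewed as a conjugate self-dual representation $N$
of $L_E$, and $\Pi_N(V)$ denotes its $L$-packet, which may be empty
\cite{Ro,GI}.

Let $N$ be a three-dimensional tempered parameter and
$\alpha=(\alpha_1,\alpha_2,\alpha_3)$ a character of $(E^1)^3$. Put
$$\cM(N,\alpha)=\bigoplus_{V_1,V_2,V_3}\ \
\bigoplus_{\tau\in\Pi_N(V_1\oplus V_2\oplus V_3)}\tau[\alpha].$$
Here each $V_i$ runs over the two Hermitian lines, and $\tau[\alpha]$ is the
$\alpha$-weight space of $\prod\U(V_i)$ in the Hilbert space of $\tau$. The
spectral projections of the restriction of $\tau$ to $\U(V_1\oplus V_2)$
preserve $\tau[\alpha]$. They give a projection-valued measure $\sP_{12}$ on
$\cM(N,\alpha)$, indexed by two-dimensional $L$-parameters. Similarly
$\U(V_2\oplus V_3)$ gives $\sP_{23}$.

\begin{prop}\label{prop:23}
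Let $\phi_i=\phi(\chi_i)$, and put
$$p=(\chi_1\chi_2\chi_3\chi_4)^{-1},\qquad\alpha_i=\chi_i^c/\chi_i,\qquad
N=p\oplus p\alpha_4^{-1}\oplus1 .$$
There is a unitary isomorphism
$$\bigoplus_B\,(H_B\oplus H_B)\cong\cM(N,\alpha)$$
which matches the measures $\sP_{12}$ and $\sP_{23}$ on the two sides, once
those on the left are pushed forward by
\begin{equation}\label{eq:res}
e\mapsto e|_{L_E}\otimes(\chi_1\chi_2)^{-1},\qquad
f\mapsto f|_{L_E}\otimes(\chi_2\chi_3)^{-1}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:tw}
For each character $\beta$ of $E^1$ there is a unitary isomorphism
$$\cM(N,\alpha)\cong
\cM\bigl(N\otimes\beta,(\alpha_1\beta,\alpha_2\beta,\alpha_3\beta)\bigr),$$
under which the parameters indexing $\sP_{12}$ and $\sP_{23}$ are twisted by
$\beta$.
\end{prop}

Proposition \ref{prop:tw} is immediate: tensor each $\tau$ with
$\beta\circ\det$. Before proving Proposition \ref{prop:23} we deduce the
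theorem.

\begin{proof}[Proof of Theorem \ref{thm:regge} when $E$ is a field]
We have $\lambda/\lambda^c=p$. The transformation therefore multiplies both
$\chi_1\chi_2$ and $\chi_2\chi_3$ by $p$, and acts by
\begin{equation}\label{eq:move}
p\mapsto p^{-1},\qquad\alpha_i\mapsto\alpha_ip^{-1},\qquad
N\mapsto p^{-1}\oplus\alpha_4^{-1}\oplus1\cong N\otimes p^{-1}.
\end{equation}
The last isomorphism interchanges the first and third summands of $N$. So on
the three-dimensional side the transformation is just that of Proposition
\ref{prop:tw}, with $\beta=p^{-1}$.

On labels of fixed determinant, the fibres of the maps \eqref{eq:res} are the
orbits of twisting by $\eta$. By Lemma \ref{lem:hs} and the two propositions,
$\int_A\int_{A'}\cS\,df\,de$ is therefore unchanged whenever $A$ and $A'$ are
stable under this twisting. But $\cS$ is itself invariant under
$e\mapsto e\otimes\eta$ and under $f\mapsto f\otimes\eta$ separately. This is
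(S2) with $\zeta=(\eta,1,1,\eta)$ and $\zeta=(\eta,\eta,1,1)$. So $\cS$ is
unchanged for almost all $(e,f)$, and by (S3) for all $(e,f)$.
\end{proof}

To prove Proposition \ref{prop:23} we recall some known facts. Let $W$ be a
two-dimensional skew-Hermitian space over $E$. There is a quaternion algebra
$B$ such that
$$\U(W)\cong\{(b,z)\in B^\times\times E^\times:
\mathrm{Nm}(b)\,\mathrm{Nm}(z)=1\}/F^\times .$$
Modulo its centre this is the subgroup $G^+=\ker(\eta\circ\mathrm{Nm})$ of $G$.
If $B$ is Hamilton's algebra then $G^+=G$, and $B$ arises from two spaces $W$.
In all other cases $G^+$ has index two and $B$ arises from exactly one $W$.

Let $\kappa$ be a character of $E^\times$ extending $\det\phi$. Then
$(b,z)\mapsto\pi_\phi(b)\kappa(z^c)$ is a representation $\pi_\phi^\kappa$ of
$\U(W)$. It is the sum, without multiplicities, of the $L$-packet with
parameter $\phi|_{L_E}\otimes\kappa^{-1}$ (cf.\ \cite[Chapter 11]{Ro}).

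Fix an additive character of $F$. Let $V$ be a Hermitian space of dimension
$m$, and $\mu$ a character of $E^\times$ extending $\eta^m$. Let $\omega_V$ be
the Weil representation of $\U(W)\times\U(V)$ with splitting characters
$(\chi_V,\chi_W)=(\mu,1)$, in the conventions of \cite{GI}. Orthogonal sums of
spaces $V$ correspond to tensor products, the characters $\mu$ being
multiplied.

For $m=2,3$ and an irreducible tempered representation $\rho$ of $\U(W)$, we
follow Li \cite{Li} and let $\theta_V(\rho)$ be the Hilbert space obtained from
the smooth vectors in $\omega_V\otimes\bar\rho$ and the form
$\int_{\U(W)}\ip{gu}{u'}dg$. This form converges and is positive \cite{HLS}. By
Howe duality $\theta_V(\rho)$ is either zero or the completion of the theta
lift of $\rho$. For $m=3$ it is nonzero whenever the theta lift is: see
\cite[Proposition 7.2]{I1} for $p$-adic $F$ and \cite[Proposition 7.1]{I2} for
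$F=\IR$. The lifts are as follows.
\begin{enumerate}
\item[(T1)] Fix $W$ and a character $\beta$ of $E^1$. As $V$ runs over the two
Hermitian lines, the nonzero weight spaces $\omega_V[\beta]$ run once through
$\Pi_{\mu\oplus\mu\beta}(W)$.
\item[(T2)] If $m=2$ and $\rho$ has parameter $M$, then $\theta_V(\rho)$ is
zero or has parameter $M\otimes\mu^{-1}$.
\item[(T3)] Fix $V$ with $m=3$, and let $M$ be a sum of two characters of
$E^\times$ extending $\eta$. As $W$ and $\rho\in\Pi_M(W)$ vary, the nonzero
$\theta_V(\rho)$ run once through $\Pi_{(M\otimes\mu^{-1})\oplus1}(V)$.
\end{enumerate}
For $p$-adic $F$ these are the statements on $L$-parameters in
\cite[\S4]{GI}; see also \cite{GRS}. For $F=\IR$ they are Paul's theorems
\cite{Pa}. (In the real case of (T1) and (T3), a member of a packet is a string
of signs attached to the decreasing exponents of the parameter, alternating on
equal exponents. After a shift, lifting inserts an exponent $0$ with a sign and
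reverses the later signs. Each admissible longer string arises exactly once.)

\begin{proof}[Proof of Proposition \ref{prop:23}]
Choose characters $\kappa_i$ of $E^\times$ extending $\det\phi_i$, with product
$1$, and put $\mu_i=\chi_i/\kappa_i$. Each $\mu_i$ extends $\eta$, and
$\pi_i^{\kappa_i}$ has parameter $\mu_i\oplus\mu_i\alpha_i$. Let $H^W$ be the
Hilbert space obtained from $\bigotimes_1^4\pi_i^{\kappa_i}$ and the form
$\int_{\U(W)}\ip{gv}{v'}dg$. We compute $\bigoplus_WH^W$ in two ways.

The centre of $\U(W)$ acts trivially, so the form is an integral over $G^+$.
For Hamilton's algebra this gives $H^W\cong H_B$. In the other cases $G/G^+$
acts on $H^W$. Its two eigenspaces are defined by the forms
$\int_G\ip{gv}{v'}dg$ and $\int_G\eta(\mathrm{Nm}\,g)\ip{gv}{v'}dg$. The first
is $H_B$, and so is the second, since $\pi_4\otimes\eta\cong\pi_4$. Counting
the spaces $W$ gives
$$\bigoplus_WH^W\cong\bigoplus_B\,(H_B\oplus H_B).$$
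These identifications do not touch the first three factors. So on $H^W$ the
measure $\sP_{12}$ is still given by \eqref{eq:pvm}, and likewise $\sP_{23}$.

On the other hand, use the character $\mu_i$ for the line $V_i$, and put
$V=V_1\oplus V_2\oplus V_3$. By (T1),
$$\pi_1^{\kappa_1}\otimes\pi_2^{\kappa_2}\otimes\pi_3^{\kappa_3}\cong
\bigoplus_{V_1,V_2,V_3}\omega_V[\alpha].$$
Also $\pi_4^{\kappa_4}$ is the sum of the $\bar\rho$ for $\rho\in\Pi_M(W)$,
where $M=\mu_4^{-1}\oplus(\mu_4\alpha_4)^{-1}$. The torus $\prod\U(V_i)$ is
compact, so taking its weight spaces commutes with completion. Hence
$$H^W\cong\bigoplus_{V_1,V_2,V_3}\ \bigoplus_{\rho\in\Pi_M(W)}
\theta_V(\rho)[\alpha].$$
Since $\prod_1^4\mu_i=p^{-1}$, we have
$(M\otimes(\mu_1\mu_2\mu_3)^{-1})\oplus1=N$. Summing over $W$ and using (T3)
gives $\bigoplus_WH^W\cong\cM(N,\alpha)$.

It remains to match the measures. Put $V'=V_1\oplus V_2$. The matrix
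coefficients of smooth vectors of $\omega_{V'}$ are Schwartz functions on
$\U(W)$. The Plancherel formula therefore gives (cf.\ \cite{Sa})
$$\omega_{V'}\cong\int\rho'\boxtimes\theta_{V'}(\rho')\,d\rho'.$$
By (T2), the spectral measures of $\U(W)$ and of $\U(V')$ on $\omega_{V'}$,
indexed by $L$-parameters, agree after a twist by $(\mu_1\mu_2)^{-1}$. The
component $\pi_e$ of $\pi_1\otimes\pi_2$ has $\U(W)$-parameter
$e|_{L_E}\otimes(\kappa_1\kappa_2)^{-1}$. So it corresponds to the
$\U(V')$-parameter $e|_{L_E}\otimes(\chi_1\chi_2)^{-1}$.

Now fix $v_3\in\omega_{V_3}[\alpha_3]$ and $v_4\in\bar\rho$, and consider the
map
$$u\longmapsto[u\otimes v_3\otimes v_4]\in\theta_V(\rho).$$
By \eqref{eq:chh} it is bounded on each isotypic subspace of $\omega_{V'}$ for
a maximal compact subgroup of $\U(W)$. It commutes with $\U(V')$, and so it
intertwines the spectral projections of $\U(V')$. For $u$ of weight
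$(\alpha_1,\alpha_2)$ this says that the measure $\sP_{12}$ of $\cM(N,\alpha)$
acts by \eqref{eq:pvm}, with the reindexing \eqref{eq:res}. Such vectors span a
dense subspace, so the two measures $\sP_{12}$ agree. The same argument with
$V_2\oplus V_3$ handles $\sP_{23}$.
\end{proof}

In the split case the weights form a continuous spectrum, and the theta
correspondence is elementary.

\begin{proof}[Proof of Theorem \ref{thm:regge} when $E=F\times F$]
Only $B=M_2(F)$ contributes. Write $\chi_i=(\xi_i,\xi_i\alpha_i)$ and
$p=(\prod\xi_i)^{-1}$, so that $p^2=\prod\alpha_i$. Let $I$ denote unitary
induction from a Borel subgroup. By (S2) we may replace the representations by
$$\pi_i=I(1,\alpha_i)\quad(i\le3),\qquad\bar\pi_4=\rho=I(p,p\alpha_4^{-1}),$$
and $e,f$ by $e\otimes(\xi_1\xi_2)^{-1}$, $f\otimes(\xi_2\xi_3)^{-1}$. The
transformation then acts by \eqref{eq:move}, and twists these last two labels
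by $p^{-1}$.

Let $\GL_2\times\GL_m$ act unitarily on $L^2(M_{2\times m}(F))$ through
$x\mapsto g^Txh$. The matrices of maximal rank form a single orbit of full
measure. For $m=1,2,3$ this gives the decompositions
$$\int I(1,\beta)\boxtimes\beta\,d\beta,\qquad
\int\rho\boxtimes\rho\,d\rho,\qquad
\int\rho\boxtimes\Ind^{\GL_3}(\rho\boxtimes1)\,d\rho.$$
Decompose $L^2(M_{2\times3})$ under $\GL_2$ and the diagonal torus of $\GL_3$.
The first formula, applied to each column, and the Plancherel formula show that
the multiplicity space of $\rho\boxtimes\alpha$ is $H_B$ for almost all
$(\rho,\alpha)$. The third formula identifies it with the multiplicity space of
$\alpha$ in
$$\tau=\Ind^{\GL_3}(\rho\boxtimes1)=I(p,p\alpha_4^{-1},1).$$
The second formula, applied to adjacent pairs of columns, identifies
$\sP_{12}$ and $\sP_{23}$ with the spectral measures of the two corresponding
subgroups $\GL_2\subset\GL_3$.

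The transformed representation $I(p^{-1},\alpha_4^{-1},1)$ is isomorphic to
$\tau\otimes(p^{-1}\circ\det)$, because inducing characters may be permuted.
This twist has the required effect on $\alpha$, $e$ and $f$. Moreover
\eqref{eq:move} is an automorphism of the group of quadruples
$(\alpha_1,\alpha_2,\alpha_3,p)$, so it preserves null sets. By Lemma
\ref{lem:hs}, $\cS$ is unchanged for almost all labellings of this form, and by
(S3) for all of them.
\end{proof}

\begin{rmk}
For $F=\IR$ and definite $V$ and $W$, the relevant summand of Proposition
\ref{prop:23} is Boalch's identification of $\SU(2)$ symbols with $\SU(3)$
symbols, and $N$ corresponds to his Young diagram $(p,q,0)$. In general,
reordering the summands of $N$ exhibits a twist of the same $\tau$ as a theta
lift from another, possibly non-isometric, space $W$. This is why the Regge
symmetry can exchange the two forms of $\PGL_2$.
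\end{rmk}

\end{document}
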